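\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbf{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\lta}{<_{\K}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\cc}{{}^{\frown}}
\newcommand{\seg}{\trianglelefteq}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{prob}[mydef]{Problem}
\newtheorem*{thmA}{Theorem \ref{existence}}
\newtheorem*{thmB}{Theorem \ref{stability}}
\newtheorem*{thmC}{Theorem \ref{equivalence}}

\title[Stability and existence of models: a short proof]{A Short Proof of the Equivalence of Stability and Existence of Models in Abstract Elementary Classes}
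\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K$ be an abstract elementary class that is categorical in $\lambda\geq\LS(\K)$ and in $\lambda^+$, where $\lambda^+<2^\lambda<2^{\lambda^+}$. Mazari-Armida, Vasey and Yang showed that if few types fail to be $\lambda^+$-minimal and splitting is continuous, then $\K$ is stable in $\lambda$ exactly when it has a model in $\lambda^{++}$. We give a short proof of this theorem, and of each implication under the weaker hypotheses for which they obtained it.

Both implications rest on the same two lemmas about automorphisms of a homogeneous model of size $\lambda^+$. Beyond the basic properties of abstract elementary classes, only Fodor's lemma and the weak diamond are used without proof.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Shelah \cite{Sh88} introduced abstract elementary classes (AECs) in order to do model theory without a compactness theorem. In this setting even the existence of larger models is hard to establish. The usual test case is the following form of a question of Grossberg \cite[Problem (5)]{Sh576}.

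\begin{prob}
Suppose that an AEC $\K$ is categorical in $\lambda\geq \LS(\K)$ and in $\lambda^+$. Is $\K_{\lambda^{++}}$ non-empty?
\end{prob}

Mazari-Armida, Vasey and Yang \cite{MVY} tied this problem to stability in $\lambda$. The purpose of this paper is to give a simpler proof of their main theorem. The three theorems stated below are theirs. In all of them $\K$ is an AEC, $\lambda\geq\LS(\K)$ and $\K_\lambda\neq\emptyset$.

The first is \cite[3.6]{MVY}, which improved earlier existence results of Vasey \cite[12.1]{Vas18} and of Mazari-Armida and Yang \cite[3.14]{MaYa}. It needs neither categoricity nor cardinal arithmetic.

\begin{thmA}
Suppose that $\K_\lambda$ has amalgamation and no maximal models, that $\K$ is stable in $\lambda$, and that splitting is continuous in $\lambda$. Then $\K_{\lambda^{++}}\neq\emptyset$.
\end{thmA}

The proof in \cite{MVY} builds a coherent sequence of non-splitting types over a maximal model of size $\lambda^+$. It quotes the existence of universal extensions, and local character and extension for non-splitting. We also follow a non-splitting type, but we fix one element of the maximal model and build a copy of that model which avoids the element. No coherent sequences are needed.

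The converse \cite[4.7]{MVY} is the harder direction. It does not involve splitting.

\begin{thmB}
Suppose that $\lambda^+<2^\lambda<2^{\lambda^+}$, that $\K$ is categorical in $\lambda$ and $\lambda^+$, and that at most $\lambda^+$ non-algebraic types over the model of size $\lambda$ fail to be $\lambda^+$-minimal. If $\K_{\lambda^{++}}\neq\emptyset$, then $\K$ is stable in $\lambda$.
\end{thmB}

Like \cite{MVY}, we follow the route laid out by Shelah in \cite[\S\S4--5]{Sh576}: find a saturated model, then a minimal type, then an inevitable type, and finally a universal extension. Three changes shorten it.

\begin{enumerate}
\item \emph{We count elements instead of types.} To find a minimal type, \cite{MVY} and \cite{Sh603} produce too many types over a single model of size $\lambda$. This takes a tree with at most $\lambda$ nodes and more than $\lambda^+$ branches \cite[6.3]{Sh430}, and the extension property \cite[VI.2.5]{Shh} to move all the types to one chain. We let the models vary with the branch. The full binary tree then gives $2^\lambda$ distinct elements of a model of size $\lambda^+$, and neither tool is needed.

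\item \emph{We omit the types that are not $\lambda^+$-minimal.} There are few of them, so they can be added to the types omitted at each step of the weak diamond construction. Plain inevitability then suffices, in place of the hereditary type-kinds and relative inevitability of \cite[\S4.1]{MVY}. The weak diamond is applied once, in a lemma that also gives amalgamation.

\item \emph{The two directions share their tools.} Lemma \ref{tree} supplies both the non-splitting type for Theorem \ref{existence} and the minimal type for Theorem \ref{stability}. Lemma \ref{absorb} supplies the universal extensions in both. With it, the last two steps of the route take a paragraph or two each. In \cite{MVY} they are quoted from \cite[VI.5.3, VI.5.8]{Shh}.
\end{enumerate}

Together, the two theorems give the main result \cite[4.9]{MVY}.

\begin{thmC}
Suppose that $\lambda^+<2^\lambda<2^{\lambda^+}$, that $\K$ is categorical in $\lambda$ and $\lambda^+$, that at most $\lambda^+$ non-algebraic types over the model of size $\lambda$ fail to be $\lambda^+$-minimal, and that splitting is continuous in $\lambda$. Then $\K_{\lambda^{++}}\neq\emptyset$ if and only if $\K$ is stable in $\lambda$.
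\end{thmC}

Many of the individual steps adapt arguments of Shelah, and one adapts an argument of VanDieren. We name the source of each where it occurs, and prove it in the form we need. The categoricity transfer theorem of \cite{MVY} is a separate result and is not treated here.

Section 2 fixes terminology. Section 3 contains the two common lemmas and Theorem \ref{existence}. Section 4 contains Theorems \ref{stability} and \ref{equivalence}.

\section{Preliminaries}

\subsection{Basic notions}
We take for granted the definitions of an AEC and of a Galois type, for which see \cite{Bal09}.

\begin{hypothesis}
Throughout, $\K$ is an AEC, $\lambda\geq\LS(\K)$, and $\K_\lambda\neq\emptyset$.
\end{hypothesis}

We identify a model with its universe. \emph{Categorical in $\mu$} means having exactly one model of size $\mu$ up to isomorphism. An \emph{embedding} is a $\K$-embedding, and it is \emph{over $M$} if it fixes $M$ pointwise. A model $M'\in\K_\lambda$ is \emph{universal over} $M\lea M'$ if every extension of $M$ in $\K_\lambda$ embeds into $M'$ over $M$.

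When a model $N\in\K_{\lambda^+}$ is fixed, a \emph{small} model is an $M\lea N$ of size $\lambda$. By coherence, $\subseteq$ and $\lea$ agree on small models. A \emph{resolution} of $N$ is an increasing continuous chain $\langle N_i:i<\lambda^+\rangle$ of small models with union $N$. Any two resolutions agree on a club. We write $\Aut(N/B)$ for the group of automorphisms of $N$ fixing $B$ pointwise, and $s\seg t$ when the sequence $s$ is an initial segment of $t$.

\subsection{Galois types and homogeneous models}
In this subsection and the next, $\K$ has amalgamation in $\lambda$. Thus, for $M\lea L_1,L_2$ in $\K_\lambda$, we have $\gtp(a_1/M,L_1)=\gtp(a_2/M,L_2)$ if and only if some embedding over $M$ of $L_1$ into an extension of $L_2$ in $\K_\lambda$ sends $a_1$ to $a_2$. The set of types over $M$ is $\gS(M)$. The set of \emph{non-algebraic} types, those of elements outside $M$, is $\gS^{na}(M)$.

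\begin{mydef}
Let $M\in\K_\lambda$.
\begin{enumerate}
\item $\K$ is \emph{stable in $\lambda$} if there are at most $\lambda$ types over each model in $\K_\lambda$.
\item $p\in\gS^{na}(M)$ is \emph{$\mu$-minimal} if it has at most $\mu$ non-algebraic extensions to each extension of $M$ in $\K_\lambda$. It is \emph{minimal} if it is $1$-minimal.
\item $\Gamma\subseteq\gS^{na}(M)$ is \emph{inevitable} if every proper extension of $M$ in $\K_\lambda$ realizes a member of $\Gamma$. A type $p$ is \emph{inevitable} if $\{p\}$ is.
\item $N\in\K_{\lambda^+}$ is \emph{homogeneous} if, for every small $M'$, every extension of $M'$ in $\K_\lambda$ embeds into $N$ over $M'$.
\end{enumerate}
\end{mydef}

The full name for (4) is \emph{$\lambda^+$-model-homogeneous above $\lambda$}. The following properties are standard.

\begin{fact}\label{hom}\
\begin{enumerate}
\item If $N$ and $N'$ are homogeneous, then every isomorphism from a small model of $N$ onto a small model of $N'$ extends to an isomorphism $N\cong N'$.
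\item If $N$ is homogeneous and $M$ is small, then $N$ realizes every type over $M$. Two elements of $N$ have the same type over $M$ if and only if they lie in the same orbit of $\Aut(N/M)$.
\item A maximal model in $\K_{\lambda^+}$ is homogeneous.
\end{enumerate}
\end{fact}

\begin{proof}
(1) is a back-and-forth of length $\lambda^+$. In (2), realization is immediate from the definition. If $a$ and $b$ have the same type over $M$, homogeneity gives an embedding over $M$ of a small model containing $M\cup\{a\}$ into $N$ that sends $a$ to $b$. It extends to an automorphism by (1). The converse is clear.

For (3), let $N$ be maximal, $M$ small and $M\lea L\in\K_\lambda$. Take a resolution with $N_0=M$. Amalgamation gives an increasing continuous chain of embeddings $f_i:N_i\to L_i\in\K_\lambda$, starting with the inclusion of $M$ in $L_0=L$. By maximality their union $f:N\to\bigcup_i L_i$ is onto. So $f^{-1}$ embeds $L$ into $N$ over $M$.
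\end{proof}

Inside a fixed homogeneous $N$ we write $\gtp(a/M)$ for $\gtp(a/M,N)$. We use (1) and (2) without further mention. In particular, every embedding of a small model into $N$ extends to an automorphism of $N$.

\subsection{Splitting}
Splitting comes from \cite[3.2]{Sh394}. Our definition of its continuity is that of \cite[3.1]{MVY}.

\begin{mydef}\
\begin{enumerate}
\item Let $M\lea M'$ be in $\K_\lambda$. A type $p\in\gS(M')$ \emph{splits over $M$} if there are models $D_1,D_2$ with $M\lea D_1,D_2\lea M'$ and an isomorphism $h:D_1\to D_2$ over $M$ such that $h(p\rest D_1)\neq p\rest D_2$.
\item \emph{Splitting is continuous in $\lambda$} if the following holds for each limit $\delta<\lambda^+$ and each increasing continuous chain $\langle M_i:i\leq\delta\rangle$ in $\K_\lambda$ in which every $M_{i+1}$ is universal over $M_i$: whenever $p\in\gS^{na}(M_\delta)$ splits over $M_0$, so does $p\rest M_i$ for some $i<\delta$.
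\end{enumerate}
\end{mydef}

Non-splitting is clearly preserved by isomorphisms and by restricting the type.

\subsection{Pressing down and the weak diamond}

\begin{fact}\label{fodor}
Let $\langle L_i:i<\lambda^+\rangle$ be an increasing continuous chain of sets of size at most $\lambda$, and let $c_i\in L_i$ for each $i$. Then $i\mapsto c_i$ is constant on a stationary set.
\end{fact}

\begin{proof}
For limit $i$ we have $c_i\in L_j$ for some $j<i$. By Fodor's lemma, one $j$ works on a stationary set. Since $|L_j|\leq\lambda$, one value is taken on a stationary subset of it.
\end{proof}

\begin{fact}[Devlin and Shelah \cite{DS78}; see also {\cite[Appendix, \S1]{Shf}}]\label{wd}
Suppose $2^\lambda<2^{\lambda^+}$ and $|Z|\leq 2^\lambda$. For every $F:{}^{<\lambda^+}Z\to2$ there is $\eta:\lambda^+\to 2$ such that, for every $h:\lambda^+\to Z$, the set $\{\delta<\lambda^+:F(h\rest\delta)=\eta(\delta)\}$ is stationary.
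\end{fact}

\section{Existence in $\lambda^{++}$}

\subsection{Two lemmas on homogeneous models}
In this subsection $\K$ has amalgamation in $\lambda$ and $N\in\K_{\lambda^+}$ is homogeneous.

The first lemma is a form of the usual argument with a tree of types, as in \cite[3.3]{Sh394}. It allows the models to depend on the branch.

\begin{lem}\label{tree}
Let $a\in N$ and let $\kappa\leq\lambda$ be an infinite cardinal. Suppose that for each $s\in{}^{<\kappa}2$ we have small models $M_s,A_s$ and automorphisms $\sigma_s^0,\sigma_s^1\in\Aut(N/M_s)$ such that:
\begin{enumerate}
\item $M_s\subseteq M_t$ whenever $s\seg t$;
\item $A_s\subseteq\sigma_s^\ell[M_{s\cc\ell}]$ for $\ell=0,1$;
\item $\gtp(\sigma_s^0(a)/A_s)\neq\gtp(\sigma_s^1(a)/A_s)$.
\end{enumerate}
Then there is $B\subseteq N$ with $|B|\leq\lambda+|{}^{<\kappa}2|$ such that $\Aut(N/B)$ has at least $2^\kappa$ orbits on $N$.
\end{lem}

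\begin{proof}
We define $g_t\in\Aut(N)$ for $t\in{}^{\leq\kappa}2$ so that $g_t$ agrees with $g_s$ on $M_s$ whenever $s$ is a proper initial segment of $t$. Let $g_{\langle\rangle}$ be the identity and let $g_{s\cc\ell}=g_s\sigma_s^\ell$. If $t$ has limit length, the maps $g_s\rest M_s$, for $s$ a proper initial segment of $t$, form a chain. Their union embeds a small model into $N$, and we let $g_t$ extend it. Put $B=\bigcup_s g_s[A_s]$.

Suppose $s\cc\ell\seg\eta\in{}^\kappa2$. Then $g_\eta$ agrees with $g_s\sigma_s^\ell$ on $M_{s\cc\ell}$. By (2), the automorphism $g_\eta(g_s\sigma_s^\ell)^{-1}$ fixes $g_s[A_s]$ pointwise. So $g_\eta(a)$ has the same type over $g_s[A_s]$ as $g_s\sigma_s^\ell(a)$. By (3), if $\eta$ and $\nu$ branch at $s$, then $g_\eta(a)$ and $g_\nu(a)$ have different types over $g_s[A_s]$. Hence the elements $g_\eta(a)$, for $\eta\in{}^\kappa2$, lie in distinct orbits of $\Aut(N/B)$.
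\end{proof}

The second lemma isolates the bookkeeping by which universal extensions are built in \cite[\S5]{Sh576} and \cite[2.9]{GV06}.

\begin{lem}\label{absorb}
Let $M$ be small and let $P\subseteq N$ be invariant under $\Aut(N/M)$. Suppose that the elements of $P$ realize at most $\lambda$ types over each small model containing $M$. Let $\langle N_i:i<\lambda^+\rangle$ be a resolution of $N$. Then for all $\delta$ in a club we have $M\subseteq N_\delta$ and:
\begin{itemize}
\item[$(*)$] every extension of $M$ in $\K_\lambda$ embeds over $M$ into a small $L'\supseteq N_\delta$ with $P\cap L'\subseteq N_\delta$.
\end{itemize}
\end{lem}

\begin{proof}
Since any two resolutions agree on a club, we may choose the resolution. Choose it so that $N_0=M$ and each element of $P$ has the same type over $N_i$ as some element of $N_{i+1}$.

\underline{Claim}: If $b\in P$, then every embedding $f:N_i\to N$ over $M$ extends to an embedding $N_{i+1}\to N$ with $b$ in its range.

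Indeed, extend $f$ to $g\in\Aut(N/M)$. As $g^{-1}(b)\in P$, some $\tau\in\Aut(N/N_i)$ sends an element of $N_{i+1}$ to $g^{-1}(b)$. Then $g\tau\rest N_{i+1}$ is as claimed.

We prove $(*)$ for $\delta=\lambda\cdot\varepsilon$ with $\varepsilon<\lambda^+$ a limit ordinal. These ordinals form a club. Let $L\in\K_\lambda$ extend $M$. By homogeneity we may assume that $L$ is small. We build increasing continuous chains of embeddings $f_i:N_i\to N$ for $i\leq\delta$, and of small models $L_k$ for $k\leq\varepsilon$, such that:
\begin{enumerate}
\item $f_0$ is the identity on $M$ and $L_0=L$;
\item $\ran f_{\lambda\cdot k}\subseteq L_k$ for $k\leq\varepsilon$;
\item $P\cap L_k\subseteq\ran f_{\lambda\cdot(k+1)}$ for $k<\varepsilon$.
\end{enumerate}

\fbox{Construction} Take unions at limits. Given $L_k$ and $f_{\lambda\cdot k}$, use the Claim in the next $\lambda$ steps to put the elements of $P\cap L_k$ into the range one at a time, extending arbitrarily if none is left. Let $L_{k+1}$ be a small model containing $L_k$ and $\ran f_{\lambda\cdot(k+1)}$.

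\fbox{Enough} Since $\varepsilon$ is a limit, $P\cap L_\varepsilon\subseteq f_\delta[N_\delta]\subseteq L_\varepsilon$. Extend $f_\delta$ to $g\in\Aut(N/M)$ and let $L'=g^{-1}[L_\varepsilon]$. Then $P\cap L'\subseteq N_\delta\subseteq L'$, and $g^{-1}$ embeds $L$ into $L'$ over $M$.
\end{proof}

\subsection{A model in $\lambda^{++}$}
The successor step below is VanDieren's extension argument \cite[I.4.10]{Van06}, carried out with automorphisms.

\begin{thm}\label{existence}
Suppose that $\K_\lambda$ has amalgamation and no maximal models, that $\K$ is stable in $\lambda$, and that splitting is continuous in $\lambda$. Then $\K_{\lambda^{++}}\neq\emptyset$.
\end{thm}

\begin{proof}
As $\K_\lambda$ has no maximal models, $\K_{\lambda^+}\neq\emptyset$. So it suffices to show that no $N\in\K_{\lambda^+}$ is maximal. Suppose $N$ is maximal. It is homogeneous by Fact \ref{hom}(3). By stability, Lemma \ref{absorb} applies with $P=N$, so every small model has a small universal extension.

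\underline{Claim}: There are small models $Q_0,Q_1$ and $a\in N\setminus Q_1$ such that $Q_1$ is universal over $Q_0$ and $\gtp(a/Q_1)$ does not split over $Q_0$.

Let $\kappa$ be least with $2^\kappa>\lambda$, so that $\kappa\leq\lambda$ and $|{}^{<\kappa}2|\leq\lambda$. Take an increasing chain $\langle M_i:i<\kappa\rangle$ of small models with $M_{i+1}$ universal over $M_i$, and take $a\in N$ outside its union. Suppose that for every $i$ the type $\gtp(a/M_{i+1})$ splits over $M_i$, as witnessed by $h_i:D_1^i\to D_2^i$. For $s$ of length $i$, let $M_s=M_i$ and $A_s=D_2^i$, let $\sigma_s^0\in\Aut(N)$ extend $h_i$, and let $\sigma_s^1$ be the identity. Lemma \ref{tree} gives a set $B$ of size at most $\lambda$, and there are at least $2^\kappa$ types over any small model containing $B$. This contradicts stability and proves the Claim.

We continue $Q_0,Q_1$ to an increasing continuous chain $\langle Q_i:i<\lambda^+\rangle$ of small models such that, for all $i$:
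\begin{enumerate}
\item $Q_{i+1}$ is universal over $Q_i$;
\item $a\notin Q_i$ and $\gtp(a/Q_i)$ does not split over $Q_0$.
\end{enumerate}

\fbox{Construction} At limits, (2) holds by continuity of splitting. Given $Q_i$ with $i\geq1$, let $R$ be small and universal over $Q_i$. Since $Q_i$ is universal over $Q_0$, there is $\tau\in\Aut(N/Q_0)$ with $\tau[R]\subseteq Q_i$. Put $b=\tau^{-1}(a)$. Restricting (2) to $\tau[R]$ and applying $\tau^{-1}$, we see that $b\notin R$ and that $\gtp(b/R)$ does not split over $Q_0$.

Now apply non-splitting of $\gtp(a/Q_i)$ to the isomorphism $\tau\rest Q_i$, whose range lies in $Q_i$. It shows that $\tau(a)$ and $a=\tau(b)$ have the same type over $\tau[Q_i]$. So $a$ and $b$ have the same type over $Q_i$. Choose $\rho\in\Aut(N/Q_i)$ with $\rho(b)=a$, and let $Q_{i+1}=\rho[R]$.

\fbox{Enough} By (1) the chain is strictly increasing, and by (1) and amalgamation its union $Q$ is homogeneous. So $Q\cong N$ by Fact \ref{hom}(1). But $Q\lta N$, since $a\notin Q$. Thus $Q$ is not maximal, and neither is $N$.
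\end{proof}

\section{Obtaining stability in $\lambda$}

\begin{hypothesis}\label{hyp}
Until Theorem \ref{stability}, we assume that $\lambda^+<2^\lambda<2^{\lambda^+}$, that $\K$ is categorical in $\lambda$ and $\lambda^+$, and that at most $\lambda^+$ non-algebraic types over the model of size $\lambda$ fail to be $\lambda^+$-minimal.
\end{hypothesis}

By categoricity in $\lambda$, and since $\K_{\lambda^+}\neq\emptyset$, there are no maximal models in $\K_\lambda$.

\subsection{Homogeneous in $\lambda^+$}
By a \emph{tree of models} we mean a family $\langle M_s:s\in{}^{<\lambda^+}2\rangle$ in $\K_\lambda$ that is strictly increasing and continuous along each branch. For $\eta\in{}^{\lambda^+}2$ we let $M_\eta=\bigcup_{i<\lambda^+}M_{\eta\rest i}$, a model in $\K_{\lambda^+}$. The next lemma is a version of the principle $\Theta$ of \cite{DS78}.

\begin{lem}\label{theta}
In every tree of models there are a node $s$ and branches $\nu,\eta\in{}^{\lambda^+}2$ with $s\cc0\seg\nu$ and $s\cc1\seg\eta$ such that $M_\nu$ and $M_\eta$ are isomorphic over $M_s$.
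\end{lem}

\begin{proof}
Fix $N\in\K_{\lambda^+}$ and, for each branch $\eta$, an isomorphism $f_\eta:M_\eta\to N$. For $i<\lambda^+$ let $h_\eta(i)=(\eta\rest i,\,f_\eta\rest M_{\eta\rest i})$. These pairs form a set $Z$ of size at most $2^\lambda\cdot(\lambda^+)^\lambda=2^\lambda$. For $x\in{}^\delta Z$ with $\delta<\lambda^+$, put $F(x)=1$ if $x=h_\nu\rest\delta$ for some branch $\nu$ with $\nu(\delta)=0$, and $F(x)=0$ otherwise.

Let $\eta$ be given by Fact \ref{wd}, and take a limit $\delta$ with $F(h_\eta\rest\delta)=\eta(\delta)$. This value cannot be $0$, since $\eta$ would then witness that it is $1$. So $\eta(\delta)=1$, and there is $\nu$ with $\nu(\delta)=0$ and $h_\nu\rest\delta=h_\eta\rest\delta$. As $\delta$ is a limit, $\nu$ and $\eta$ have the same restriction $s$ to $\delta$, and $f_\nu$ and $f_\eta$ agree on $M_s$. Then $f_\eta^{-1}f_\nu$ is the required isomorphism.
\end{proof}

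\begin{cor}[Shelah {\cite[3.5]{Sh88}}]\label{ap}
$\K$ has amalgamation in $\lambda$.
\end{cor}

\begin{proof}
Otherwise, by categoricity, every model in $\K_\lambda$ has two extensions in $\K_\lambda$ that cannot be amalgamated over it. Both are necessarily proper. Build a tree of models using such a pair as $M_{s\cc0},M_{s\cc1}$ at each node $s$. By Lemma \ref{theta}, for some $s$ both embed over $M_s$ into one model, which we may shrink to size $\lambda$. This is a contradiction.
\end{proof}

The next lemma is the only place where we use the bound on types that are not $\lambda^+$-minimal. The idea of omitting $\lambda^+$-minimal types along a tree is taken from \cite[4.2]{MVY}; compare \cite[\S4]{Sh576}.

\begin{lem}\label{few}
Every $M\in\K_\lambda$ has an inevitable set of at most $\lambda^+$ types.
\end{lem}

\begin{proof}
Otherwise, by categoricity, no model in $\K_\lambda$ has one. We build a tree of models and $\lambda^+$-minimal types $p_s\in\gS^{na}(M_s)$ such that:
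\begin{enumerate}
\item $M_{s\cc0}$ realizes $p_s$;
\item $M_t$ omits $p_s$ whenever $s\cc1\seg t$.
\end{enumerate}

\fbox{Construction} Start with any model in $\K_\lambda$. Unions at limits preserve (2). Given $M_t$, let $\Delta$ be the set of $q\in\gS^{na}(M_t)$ such that either $q$ is not $\lambda^+$-minimal, or $q$ extends some $p_s$ with $s\cc1\seg t$. There are at most $\lambda$ such $s$, so $|\Delta|\leq\lambda^+$.

As $\Delta$ is not inevitable, some proper extension $M_{t\cc0}$ of $M_t$ omits $\Delta$. Let $p_t$ be the type over $M_t$ of any new element of $M_{t\cc0}$. It is $\lambda^+$-minimal because it is not in $\Delta$. As $\Delta\cup\{p_t\}$ is not inevitable either, some proper extension $M_{t\cc1}$ of $M_t$ omits it. Condition (2) persists: if $s\cc1\seg t$, a realization of $p_s$ in $M_{t\cc\ell}$ would lie outside $M_t$, so its type over $M_t$ would be in $\Delta$.

\fbox{Enough} Take $s,\nu,\eta$ from Lemma \ref{theta}. Then $M_\nu$ realizes $p_s$ and $M_\eta$ omits it, although they are isomorphic over $M_s$.
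\end{proof}

The passage from inevitable sets to saturation is due to Shelah \cite[VI.2.11]{Shh}; see also \cite[2.5.8]{JaSh} and \cite[4.1]{MVY}. Pressing down gives homogeneity directly.

\begin{lem}\label{homog}
The model of size $\lambda^+$ is homogeneous.
\end{lem}

\begin{proof}
For each $M\in\K_\lambda$ let $\Gamma_M$ be given by Lemma \ref{few}. By amalgamation and bookkeeping, build a strictly increasing continuous chain $\langle N_\alpha:\alpha<\lambda^+\rangle$ in $\K_\lambda$ whose union $N$ realizes every type in every $\Gamma_{N_\alpha}$. By categoricity it suffices to show that this $N$ is homogeneous. Every small model lies in some $N_\alpha$. So, by amalgamation, it suffices to embed a given extension $L_0\in\K_\lambda$ of some $N_{\alpha_0}$ into $N$ over $N_{\alpha_0}$.

Suppose this is impossible. For $i<\lambda^+$ we build increasing continuous chains of ordinals $\alpha_i<\lambda^+$, of models $L_i\in\K_\lambda$ and of embeddings $f_i:N_{\alpha_i}\to L_i$, where $f_0$ is the inclusion. We also choose elements
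\[ b_i\in (L_i\setminus\ran f_i)\cap\ran f_{i+1}. \]

\fbox{Construction} Take unions at limits. No $f_i$ is onto, since $f_i^{-1}$ would then embed $L_0$ into $N$ over $N_{\alpha_0}$. By inevitability, some $b_i\in L_i\setminus\ran f_i$ realizes $f_i(p)$ for some $p\in\Gamma_{N_{\alpha_i}}$. Choose $\alpha_{i+1}>\alpha_i$ and $b\in N_{\alpha_{i+1}}$ realizing $p$. By equality of types, $f_i$ extends to an embedding $f_{i+1}$ of $N_{\alpha_{i+1}}$ into an extension $L_{i+1}\in\K_\lambda$ of $L_i$, with $f_{i+1}(b)=b_i$.

\fbox{Enough} If $i<j$, then $b_i\in\ran f_j$ and $b_j\notin\ran f_j$. So the elements $b_i\in L_i$ are pairwise distinct, contradicting Fact \ref{fodor}.
\end{proof}

\subsection{Stable in $\lambda$}
We now use the inequality $\lambda^+<2^\lambda$, for the only time.

\begin{lem}\label{minimal}
There is a minimal type over some model in $\K_\lambda$.
\end{lem}

\begin{proof}
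Suppose not, and work in the homogeneous model $N$. Fix a small $M_{\langle\rangle}$ and $a\in N\setminus M_{\langle\rangle}$. We build the data of Lemma \ref{tree} for $\kappa=\lambda$, keeping $a\notin M_s$ for all $s$.

\fbox{Construction} Take unions at limits. Given $M_s$, the type $\gtp(a/M_s)$ is non-algebraic and not minimal. By homogeneity, there are a small $A_s\supseteq M_s$ and realizations $b_0,b_1\in N\setminus A_s$ of this type that have different types over $A_s$. Choose $\sigma_s^\ell\in\Aut(N/M_s)$ with $\sigma_s^\ell(a)=b_\ell$, and let $M_{s\cc\ell}=(\sigma_s^\ell)^{-1}[A_s]$. This model contains $M_s$ and does not contain $a$.

\fbox{Enough} By Lemma \ref{tree}, $N$ has at least $2^\lambda$ elements. But it has only $\lambda^+$.
\end{proof}

The next argument is that of \cite[5.3]{Sh576}.

\begin{lem}\label{inevitable}
Over every model in $\K_\lambda$ there is a type that is both minimal and inevitable.
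\end{lem}

\begin{proof}
Let $p\in\gS^{na}(M)$ be minimal. By Lemma \ref{homog}, every extension of $M$ of size $\lambda^+$ realizes $p$. So there is no strictly increasing continuous chain of length $\lambda^+$ in $\K_\lambda$ that starts at $M$ and omits $p$. Hence some extension $M'\in\K_\lambda$ of $M$ omits $p$, while all its proper extensions in $\K_\lambda$ realize $p$. Each such realization lies outside $M'$, so it realizes the unique non-algebraic extension $q\in\gS(M')$ of $p$. Thus $q$ is inevitable, and it is minimal because $p$ is. By categoricity, every model in $\K_\lambda$ has such a type.
\end{proof}

The model in $\lambda^{++}$ enters only now. Pressing down inside a proper extension of the model of size $\lambda^+$ is an idea from \cite[\S5]{Sh576}.

\begin{thm}\label{stability}
Suppose that $\lambda^+<2^\lambda<2^{\lambda^+}$, that $\K$ is categorical in $\lambda$ and $\lambda^+$, and that at most $\lambda^+$ non-algebraic types over the model of size $\lambda$ fail to be $\lambda^+$-minimal. If $\K_{\lambda^{++}}\neq\emptyset$, then $\K$ is stable in $\lambda$.
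\end{thm}

\begin{proof}
Take $N^+\in\K_{\lambda^{++}}$ and $N\lea N^+$ of size $\lambda^+$. By Lemma \ref{homog}, $N$ is homogeneous. Let $\langle N_i:i<\lambda^+\rangle$ be a resolution of $N$. Choose an increasing continuous chain of models $L_i\lea N^+$ of size $\lambda$ with $N_i\subseteq L_i$ and $L_0\not\subseteq N$. Then $N_i\lta L_i$ for all $i$. By Lemma \ref{inevitable}, there is $c_i\in L_i$ such that $q_i=\gtp(c_i/N_i,N^+)$ is minimal and inevitable. By Fact \ref{fodor}, $c_i$ is constant on a stationary set $S$. Let $\alpha=\min S$. Then $q_\delta$ extends $q_\alpha$ for every $\delta\in S$.

Let $P$ be the set of realizations of $q_\alpha$ in $N$. It is invariant under $\Aut(N/N_\alpha)$. Over a small model containing $N_\alpha$, its elements realize at most $\lambda$ algebraic types and, by minimality, at most one non-algebraic type. So Lemma \ref{absorb} applies with $M=N_\alpha$, and $(*)$ holds for some $\delta\in S$.

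Any $L'$ as in $(*)$ equals $N_\delta$. Otherwise it would realize the inevitable type $q_\delta$, and the realization would lie in $P\setminus N_\delta$. So $N_\delta$ is universal over $N_\alpha$, and therefore $|\gS(N_\alpha)|\leq\lambda$. By categoricity, $\K$ is stable in $\lambda$.
\end{proof}

The equivalence follows.

\begin{thm}\label{equivalence}
Suppose that $\lambda^+<2^\lambda<2^{\lambda^+}$, that $\K$ is categorical in $\lambda$ and $\lambda^+$, that at most $\lambda^+$ non-algebraic types over the model of size $\lambda$ fail to be $\lambda^+$-minimal, and that splitting is continuous in $\lambda$. Then $\K_{\lambda^{++}}\neq\emptyset$ if and only if $\K$ is stable in $\lambda$.
\end{thm}

\begin{proof}
If $\K_{\lambda^{++}}\neq\emptyset$, apply Theorem \ref{stability}. Conversely, $\K_\lambda$ has no maximal models, as noted after Hypothesis \ref{hyp}, and it has amalgamation by Corollary \ref{ap}. So if $\K$ is stable in $\lambda$, Theorem \ref{existence} applies.
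\end{proof}

\end{document}
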